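\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\alst}{\alpha_{\mathrm{st}}}

\title{An aperiodic Reeb trap in one formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Geiges, R\"ottgen and Zehmisch showed that the standard contact form
$\alst$ on $\R^{2n+1}$, $n\geq 2$, can be rescaled on a compact set so that
its Reeb flow has trapped orbits but no periodic ones. We give a one-page
proof that uses only the definition of the Reeb vector field. The contact
form is $Q^{-b}\alst$, where $Q$ is the quadratic form of an irrational
ellipsoid and $b$ is an explicit bump function. The same formula turns any
compact invariant set of the Reeb flow on any star-shaped hypersurface
in $\R^{2n}$ into the set of bounded orbits of such a rescaled form.
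\end{abstract}

\maketitle

\section{Introduction}

On $\R^{2n+1}=\R^{2n}\times\R$ let
\[
\lambda=\frac12\sum_{j=1}^n(x_j\,dy_j-y_j\,dx_j),\qquad \alst=dz+\lambda .
\]
The Reeb vector field $R$ of a contact form $\alpha$ is determined at each
point by $\alpha(R)=1$ and $i_Rd\alpha=0$. For $\alst$ it is $\partial_z$.
An orbit is \emph{trapped} if it is bounded in forward or in backward time.

Eliashberg and Hofer \cite{EH} proved that a contact form on $\R^3$ that
equals $\alst$ outside a compact set and has a trapped Reeb orbit also has a
periodic one. Hofer conjectured the same in higher dimensions. The
following theorem disproved this.

\begin{thm}[Geiges--R\"ottgen--Zehmisch \cite{GRZ}]\label{thm:main}
For every $n\geq2$ there is a contact form $\alpha$ on $\R^{2n+1}$ with
$\ker\alpha=\ker\alst$ and the following properties.
\begin{enumerate}
\item[(i)] The Reeb vector field $R$ of $\alpha$ has a non-empty compact
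invariant set.
\item[(ii)] There are Reeb orbits that are bounded in forward time and whose
$z$-component goes to $-\infty$ as $t\to-\infty$.
\item[(iii)] $\alpha=\alst$ outside a compact set.
\item[(iv)] $R$ has no periodic orbits.
\end{enumerate}
\end{thm}

\subsection*{Previous proofs}
The first example is due to R\"ottgen, as reported in \cite{GRZ}. The
simplest proof I know of is the one in \cite{GRZ}, which is also the one
outlined in the later survey \cite{G}. It is written for $n=2$. It prescribes
an invariant torus with an irrational flow, off which $z$ increases along
orbits. The correspondence between contact vector fields and Hamiltonians
translates this into four conditions on a function $H$, where
$\alpha=\alst/H$. The main work is to make $H$ equal to $1$ outside a compact
set without violating the differential inequality that expresses $dz(R)>0$.
This takes three stages, which use a one-parameter family of functions with a
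growth constraint, a further function with a growth constraint, and a
cut-off in $z$.

Arai, Inaba and Kano \cite{AIK} extended the method, by a longer construction,
to compact invariant sets of arbitrary flows on the Clifford torus that are
positively transverse to the contact structure.

\subsection*{What is new}
We keep the dynamical picture of \cite{GRZ}, an irrational torus and a
monotone height $z$. We replace the construction by the formula
\[
\alpha=Q^{-b}\alst ,
\]
where $Q$ is a quadratic form and $b$ is a bump function. Putting the bump
function in the exponent has two effects.

First, \emph{the cut-off helps the inequality $dz(R)\geq0$.} Along each
horizontal ray from the $z$-axis, our $b$ rises while $\log Q<0$ and falls
while $\log Q>0$. The cut-off contributes to $dz(R)$ a term whose sign is that
of $-\log Q$ times the radial derivative of $b$. This term is never negative,
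so no growth constraints, estimates or successive corrections are needed.

Second, \emph{on the hypersurface $\{Q=1\}$ the Reeb field is a convex
combination}, namely $(1-b)\partial_z+bW$, where $W$ is the linear Reeb field
of the ellipsoid. This is the kind of vector field used in Wilson's plug
\cite{W}, and its trapped orbits can be read off directly.

Each of these facts follows from one contraction of $d\alpha$. We do not use
contact Hamiltonians, we never solve for $R$ away from $\{Q=1\}$, and all
$n\geq2$ are treated at once. Section~\ref{sec:proof} is the complete proof of
Theorem~\ref{thm:main}. Section~\ref{sec:general}, which is not needed for it,
records that the same argument proves a more general statement
(Theorem~\ref{thm:general}). That statement contains the main theorem of
\cite{AIK} and, as far as I know, is new.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

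\subsection*{The contact form}
Write $r_j^2=x_j^2+y_j^2$ and
$\partial_{\theta_j}=x_j\partial_{y_j}-y_j\partial_{x_j}$, and let
$K=\{r_1=\dots=r_n=1\}\subset\R^{2n}$ be the Clifford torus. Since $n\geq 2$,
we can choose $a_1,\dots,a_n>0$ with $\sum a_j=1$ and $a_1/a_2$ irrational.
Let $\chi\colon[0,\infty)\to[0,1]$ be the smooth function equal to
$e^{t/(t-1)}$ for $t<1$ and to $0$ for $t\geq1$. Then $\chi'\leq0$, and
$\chi(t)=1$ exactly when $t=0$. Off the $z$-axis put
\[
Q=\sum_j a_jr_j^2,\qquad D=\sum_j\Bigl(\frac{r_j^2}{Q}-1\Bigr)^2,
\]
and define
\begin{equation}\label{eq:def}
N=(\log Q)^2+z^2+D,\qquad b=\chi(N),\qquad \boxed{\alpha=Q^{-b}\alst .}
\end{equation}
Note that $N$ vanishes exactly on $K\times\{0\}$.

The function $b$ is zero outside the compact set
$\{|\log Q|\leq1,\ |z|\leq1\}$, which misses the $z$-axis. So $\alpha$ extends
by $\alst$ to a smooth positive multiple of $\alst$ on $\R^{2n+1}$. It is
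therefore a contact form with the same kernel, and (iii) holds. In particular
$R=\partial_z$ near the $z$-axis and outside a compact set, and the Reeb flow
is complete.

With $F=b\log Q$ we have $\alpha=e^{-F}\alst$, and the equations defining $R$
read
\begin{equation}\label{eq:reeb}
\alst(R)=e^F,\qquad i_R\Omega=0,\qquad\text{where }\
\Omega=e^Fd\alpha=d\lambda-dF\wedge\alst .
\end{equation}

\subsection*{Step 1: $z$ increases off $K\times\{0\}$}
The radial field $E=\frac12\sum(x_j\partial_{x_j}+y_j\partial_{y_j})$
satisfies $\alst(E)=0$ and $i_Ed\lambda=\lambda=\alst-dz$. Hence
\[
i_E\Omega=\bigl(1-dF(E)\bigr)\,\alst-dz .
\]
This $1$-form vanishes on $R$ by \eqref{eq:reeb}, so
$dz(R)=e^F\bigl(1-dF(E)\bigr)$. As $Q$ and $D$ are homogeneous of degrees $2$
and $0$, we have $E(\log Q)=1$ and $E(N)=2\log Q$. Therefore
\begin{equation}\label{eq:up}
dz(R)=e^F\bigl(1-b-2(\log Q)^2\chi'(N)\bigr)\ \geq\ e^F(1-b).
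\end{equation}
So $dz(R)\geq0$ everywhere, and $dz(R)>0$ off $K\times\{0\}$.

\subsection*{Step 2: the Reeb field on $\{Q=1\}$}
The field $W=2\sum a_j\partial_{\theta_j}$ satisfies
\begin{equation}\label{eq:W}
i_Wd\lambda=-dQ,\qquad dQ(W)=0,\qquad \lambda(W)=Q .
\end{equation}
At a point where $Q=1$ we have $F=0$ and $dF=b\,dQ$. There the vector
$X=(1-b)\partial_z+bW$ satisfies $\alst(X)=1$ and $dF(X)=0$, and so
\[
i_X\Omega=i_Xd\lambda+dF=-b\,dQ+b\,dQ=0 .
\]
Thus $X$ solves \eqref{eq:reeb}, that is,
\begin{equation}\label{eq:wilson}
R=(1-b)\,\partial_z+b\,W\qquad\text{on }\{Q=1\}.
\end{equation}

\subsection*{Step 3: the orbits}
On $K\times\R$ we have $Q=1$ and $b=\chi(z^2)$. By \eqref{eq:wilson} this
cylinder is invariant, and the flow on it is
\[
\dot z=1-\chi(z^2),\qquad \dot\theta_j=2a_j\,\chi(z^2).
\]
Since $z=0$ is a rest point of the first equation, the torus $K\times\{0\}$ is
invariant. This is (i).

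An orbit starting on $K\times\{-1\}$ has $z(t)=t-1$ for $t\leq0$. For $t\geq0$
it stays in $K\times[-1,0)$, because $z$ increases and cannot reach the rest
point. This is (ii).

On a periodic orbit the non-decreasing function $z$ is constant, so by Step~1
the orbit lies in $K\times\{0\}$. There $\dot\theta_j=2a_j$. A period $\tau>0$
would give $a_1\tau,\,a_2\tau\in\pi\Z$, which is impossible because $a_1/a_2$
is irrational. This is (iv). \qed

\section{The same formula for other invariant sets}\label{sec:general}

Let $Q\colon\R^{2n}\setminus\{0\}\to(0,\infty)$ be any smooth function with
$Q(tw)=t^2Q(w)$ for $t>0$. Then $S=\{Q=1\}\subset\R^{2n}$ is an arbitrary
star-shaped hypersurface. Define $W$ by $i_Wd\lambda=-dQ$. We have $dQ(W)=0$
and $\lambda(W)=d\lambda(E,W)=dQ(E)=Q$. So \eqref{eq:W} holds, and $W|_S$ is
the Reeb vector field of $\lambda|_S$.

\begin{thm}\label{thm:general}
Let $K\subset S$ be any non-empty compact set invariant under the flow of $W$.
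There is a contact form $\alpha$ on $\R^{2n+1}$ with $\ker\alpha=\ker\alst$
that satisfies \textup{(i)--(iii)}, such that $R=W$ on $K\times\{0\}$ and
$K\times\{0\}$ is the union of all bounded Reeb orbits. In particular,
\textup{(iv)} holds if and only if $W$ has no periodic orbit in $K$.
\end{thm}

\begin{proof}
Every closed subset of a manifold is the zero set of a smooth non-negative
function \cite[Theorem~2.29]{L}. Take such a function $D$ for $K\subset S$ and
extend it to be constant along rays. (A function of this kind on the torus is
also used in \cite{AIK}.) Define $\alpha$ by \eqref{eq:def}. Up to the end of
Step~2, Section~\ref{sec:proof} used only that $Q>0$ and $D\geq0$ are
homogeneous of degrees $2$ and $0$, that $N^{-1}(0)=K\times\{0\}$, and
\eqref{eq:W}. So (iii), \eqref{eq:up} and \eqref{eq:wilson} hold.

Let $\varphi$ be the flow of $W$. By \eqref{eq:wilson}, the Reeb orbit through
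$(w,z_0)\in K\times\R$ is $\bigl(\varphi_{\sigma(t)}(w),z(t)\bigr)$, where
\[
\dot z=1-\chi(z^2),\quad z(0)=z_0,\qquad
\dot\sigma=\chi(z^2),\quad\sigma(0)=0 .
\]
As in Step~3, it follows that $K\times\{0\}$ is invariant, that $R=W$ on it,
and that (ii) holds.

Finally, consider an orbit bounded in both time directions. Its forward and
backward limit sets are non-empty and invariant. Since $z$ is monotone along
the orbit, $z$ is constant on each of them, so by \eqref{eq:up} both lie in
$K\times\{0\}$. Hence $z(t)\to0$ as $t\to\pm\infty$. By monotonicity
$z\equiv0$, and by \eqref{eq:up} again the orbit lies in $K\times\{0\}$.
\end{proof}

\begin{rem}
Theorem~1.1 of \cite{AIK} realises in this way, up to a time change, any
compact invariant set of a vector field $V$ on the Clifford torus $T$ with
$\sum d\theta_j(V)>0$. This is a special case of Theorem~\ref{thm:general}.
Indeed, after multiplying $V$ by a positive function we may write
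$V=2\sum a_j(\theta)\partial_{\theta_j}$ with $\sum a_j\equiv1$. The
homogeneous function $\sum a_j(\theta)r_j^2$ equals $1$ on $T$. By a partition
of unity on the sphere containing $T$, it agrees near $T$ with a positive
homogeneous function $Q$ on $\R^{2n}\setminus\{0\}$. On $T$ we have
$Q_{\theta_j}=0$ and $Q_{r_j}=2a_j$, so there
\[
W=\sum_j\frac1{r_j}\bigl(Q_{r_j}\partial_{\theta_j}
-Q_{\theta_j}\partial_{r_j}\bigr)=V .
\]
\end{rem}

\begin{rem}
Theorem~\ref{thm:general} also holds for $n=1$. In that case $S$ is a single
periodic orbit of $W$, so $K=S$ and (iv) fails, in agreement with the theorem
of Eliashberg and Hofer.
\end{rem}

\end{document}
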